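# The first interaction cohomology of self-similar systems: a sharp criterion for infinite rank and a solution of Sumi's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sumi gave a sufficient condition for the first interaction cohomology group of a self-similar system to have infinite rank. He asked whether a postcritically bounded polynomial semigroup with $m\ge2$ generators can have finite nonzero rank. We replace his condition by a strictly weaker one, which depends only on a periodic nerve and is optimal among conditions on that nerve. We then answer his question: for every $m\ge2$, every rank $0,1,2,\dots,\infty$ occurs. For systems with connected fibers, we also identify the first interaction cohomology as a subgroup of the Čech cohomology of the invariant set.

## 1. Introduction

### 1.1 Setting

We follow Sumi [S]. Let $m\ge2$ and $\mathfrak L=(L,(h_1,\dots,h_m))$, where $L$ is a nonempty compact metric space and the maps $h_j$ are continuous.

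- $\mathfrak L$ is a *forward system* if $h_j:L\to L$ and $L=\bigcup_jh_j(L)$. For a word $w=w_1\cdots w_k$, put $L_w=h_{w_1}\cdots h_{w_k}(L)$.
- $\mathfrak L$ is a *backward system* if the $h_j$ are self-maps of a metric space containing $L$, each image contains $L$, and $L=\bigcup_jh_j^{-1}(L)$. Put $L_w=h_{w_1}^{-1}\cdots h_{w_k}^{-1}(L)$.

Let $\Sigma=\{1,\dots,m\}^{\mathbb N}$, and let $[w]\subset\Sigma$ be the cylinder of $w$. The *fiber* of $x\in\Sigma$ is $L_x=\bigcap_kL_{x|k}$. Let $N_k$ be the nerve of $(L_w)_{|w|=k}$. The *interaction cohomology* with coefficients in an abelian group $R$ is
$$\check H^d(\mathfrak L;R)=\varinjlim_kH^d(N_k;R).$$
There is a natural map $\Psi:\check H^d(\mathfrak L;R)\to\check H^d(L;R)$ to Čech cohomology.

A *polynomial system* is the backward system in which the $h_j$ are polynomials of degree at least two and $L$ is the Julia set $J(G)$ of the semigroup $G=\langle h_1,\dots,h_m\rangle$. It is *postcritically bounded* if the finite critical values of all elements of $G$ form a bounded set. In that case all fibers are connected [S, Corollary 4.19], and $J(G)$ is connected if and only if $N_1$ is [S, Theorem 1.7].

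### 1.2 Previous results

**Sumi's criterion** ([S, Theorems 1.6 and 3.8]). Let $R$ be a field, and let $\mathfrak L$ be a backward system, or a forward system with all $h_j$ injective. Assume:

- (a) $N_1$ is connected;
- (b) $L_{11}\cap L_s=\emptyset$ for all $s\ne1$;
- (c) $L_1,L_s,L_{s'}$ meet pairwise for some distinct $s,s'\neq1$;
- (d) $L_1\cap L_s\cap L_{s'}=\emptyset$ for all distinct $s,s'\ne1$.

Then $\dim\check H^1(\mathfrak L;R)=\infty$. For postcritically bounded polynomial systems, it follows that the Fatou set has infinitely many components [S, Theorem 1.8]. Note that (c) requires $m\ge3$.

Sumi also proved that $\Psi$ is bijective in degree $0$ if the fibers are connected and $L$ has finitely many components [S, Theorem 1.5]. It is injective in degree $1$ if all the sets $L_w$ are connected [S, Lemma 4.8].

For his postunbranched systems, $\dim\check H^1$ is $0$ or $\infty$ [S, Theorem 1.9]. Contracting systems can have finite nonzero rank [S, Remark 3.6], but he left the polynomial case open.

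**Problem** ([S, Problem 3.21]). Let $m\ge2$. Is there a postcritically bounded polynomial system with $m$ generators and $0<\dim\check H^1(\mathfrak L;R)<\infty$?

Nakajima and Watanabe have since extended the theory to non-autonomous contracting systems. They studied random fractal squares [NW1] and slices of the Sierpiński tetrahedron [NW2]. To my knowledge, the general criterion has not been improved, and the problem has remained open for every $m$.

### 1.3 New results

Call $\mathfrak L$ *admissible* if:

- $N_1$ is connected;
- for some $K\ge1$, we have $L_{1^{K+1}}\cap L_s=\emptyset$ for all $s\ne1$;
- in the forward case, $h_1$ is injective.

Let $W$ be a finite set of words whose cylinders partition $\Sigma\setminus[1]$. The *periodic nerve* $T_W$ is the nerve of the family $(L_{1^iw})_{i\ge0,\,w\in W}$. We write its vertices as $(i,w)$ and call $i$ the *level*.

For a field $R$, the shift $t(i,w)=(i+1,w)$ makes the chain groups of $T_W$ finitely generated free $R[t]$-modules (see Section 3). Put
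$$\beta_W=\operatorname{rank}_{R[t]}H_1(T_W;R).$$
This number is computed from two finite matrices. If $e_d$ counts the $d$-simplices with lowest level $0$, then $\beta_W\ge e_1-e_0-e_2$. For $W=\{2,\dots,m\}$ we write $T$ and $\beta$.

**Theorem A.** *Let $\mathfrak L$ be admissible and let $R$ be a field.*

1. *For every $W$, $\dim H^1(N_k;R)\ge\beta_Wk-O(1)$. If $\beta_W>0$ for some $W$, then $\dim\check H^1(\mathfrak L;R)=\infty$. If moreover $\mathfrak L$ is a postcritically bounded polynomial system, its Fatou set has infinitely many components.*
2. *Conditions (a)–(d) imply $\beta>0$.*
3. *If $\beta=0$, there is an admissible forward system with the same complex $T$ and finite-dimensional $\check H^1$.*

Sumi's hypotheses imply admissibility, so parts 1 and 2 contain his criterion. Part 3 says that $\beta>0$ is the weakest condition on $T$ that forces infinite rank. It does not say that $\beta>0$ is necessary for an individual system.

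Next, let $\Gamma$ be a simple graph on $\{1,\dots,K\}$ without isolated vertices. Let $T_\Gamma$ be the complex with

- vertices $0,1,2,\dots$;
- edges $\{i,i+a\}$ for $i\ge0$ and $1\le a\le K$;
- triangles $\{i,i+a,i+b\}$ for $i\ge0$ and $\{a,b\}$ an edge of $\Gamma$.

We write $H^1_c$ for cohomology with finite supports.

**Theorem B.** *For every such $\Gamma$ there is a polynomial $g$ with the following properties. The polynomial system $\mathfrak L$ with generators $(z^2,g)$ is postcritically bounded and admissible. Its complex $T$ has $2$-skeleton $T_\Gamma$, and*
$$\check H^1(\mathfrak L;R)\cong H^1_c(T_\Gamma;R)$$
*for every abelian group $R$. Over a field, this group has infinite dimension if and only if $\beta>0$.*

**Theorem C (solution of Sumi's problem).** *Let $m\ge2$ and $n\in\{0,1,2,\dots,\infty\}$. There is a postcritically bounded polynomial system with $m$ generators and connected Julia set such that*
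$$\check H^1(\mathfrak L;R)\cong R^{\oplus n}$$
*for every abelian group $R$. No generator is a composition of the others.*

The case $m=2$, $n=\infty$ shows that Theorem A is strictly stronger than Sumi's criterion. Section 6 also gives an example in which finiteness of the rank depends on the coefficient field.

Our last result sharpens Sumi's statements about $\Psi$.

**Theorem D.** *Let $\mathfrak L$ be a forward or backward system with connected fibers, and let $R$ be an abelian group. Then $\Psi$ is bijective in degree $0$ and injective in degree $1$. Its image in $\check H^1(L;R)$ consists exactly of the classes that vanish on $L_x\cup L_y$ for all $x,y\in\Sigma$.*

The idea behind Theorem B is as follows. We take $g$ to be a constant times a high power of a polynomial. Then the sets $L_{1^i2}$ lie in thin bands around lemniscates. We arrange that the Julia set contains an attracting basin of $g$. This puts discs on the bands that are much wider than the bands and that each lie in a single fiber. When two bands cross inside such a disc, the fiber cones off all the fine structure of both.

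## 2. Cochains on the symbol space

Define
$$Z_d=\{(z,x_0,\dots,x_d)\in L\times\Sigma^{d+1}:z\in L_{x_0}\cap\dots\cap L_{x_d}\},$$
and let $X_d$ be its projection to $\Sigma^{d+1}$. For each $k$, the condition $z\in\bigcap_iL_{x_i|k}$ is closed. Hence $Z_d$ and $X_d$ are compact.

Since $L_w=\bigcup_jL_{wj}$, we have
$$L_w=\bigcup_{x\in[w]}L_x. \tag{1}$$
Thus truncation maps $X_d$ onto the ordered $d$-simplices of $N_k$, with repetitions allowed. Every locally constant function on $X_d$ factors through some truncation. Therefore $\check H^*(\mathfrak L;R)$ *is the cohomology of the complex of locally constant functions $X_d\to R$*, with the usual coboundary $\delta$. Every $1$-cocycle satisfies $c(x,x)=0$ and $c(y,x)=-c(x,y)$.

We use two further facts.

**(F1)** Let $x_0,\dots,x_d$ be finite or infinite words. If the sets $L_{x_i}$ have a common point, so do the sets $L_{ux_i}$, for every finite word $u$. The converse holds for backward systems. It also holds for forward systems when $u=1^j$ and $h_1$ is injective.

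For finite words this is immediate from the definitions. For infinite words it follows by compactness.

**(F2)** Suppose $N_1$ is connected. If $\phi:[u]\to R$ is locally constant and $\delta\phi=0$ on $X_1\cap[u]^2$, then $\phi$ is constant.

Indeed, $x\mapsto\phi(ux)$ is a $0$-cocycle by (F1), and every $N_k$ is connected when $N_1$ is [S, Lemma 4.3].

**Proof of Theorem D.** The projections $Z_d\to X_d$ and $Z_0\to L$ are quotient maps. Since the fibers are connected, the locally constant functions on $Z_0$ are exactly the locally constant functions of $x\in\Sigma$. Such a function is a $0$-cocycle if and only if it depends only on $z$. This proves the statement in degree $0$.

The group $\check H^1(L;R)$ classifies principal $R$-bundles over $L$, with $R$ discrete. For a cocycle $c$ on $N_k$, the class $\Psi[c]$ is that of a bundle with sections $\sigma_w$ over $L_w$ satisfying $\sigma_{w'}-\sigma_w=c(w,w')$ on overlaps.

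Suppose this bundle has a global section $\sigma$. Then $\sigma_{x|k}(z)-\sigma(z)$ is locally constant on $Z_0$, so it equals some locally constant $\phi(x)$. Hence $c=\delta\phi$, and $\Psi$ is injective.

The bundle is trivial over each $L_w\cup L_{w'}$, because the two sections glue after a constant is added to one of them. So it is trivial over each $L_x\cup L_y$.

Conversely, take a bundle that is trivial over every $L_x\cup L_y$. A section over the compact set $L_x$ extends to a neighborhood, hence to some $L_{x|k}$. By compactness of $\Sigma$, for some $k$ there are sections $\sigma_w$ over all $L_w$ with $|w|=k$.

On the connected sets $L_x$ and $L_y$, the sections $\sigma_{x|k}$ and $\sigma_{y|k}$ differ by constants from a section over $L_x\cup L_y$. Hence $\sigma_{y|k}-\sigma_{x|k}$ has a constant value $c(x,y)$ on $L_x\cap L_y$. This defines a cocycle, which is locally constant because $Z_1\to X_1$ is a quotient map. It depends only on the first $k'$ letters for some $k'\ge k$. Restricting the sections to the pieces of length $k'$ shows that the bundle has class $\Psi[c]$. ∎

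## 3. The periodic nerve

Let $\mathfrak L$ be admissible. By (F1), a set of vertices is a simplex of $T_W$ if and only if its shift is. Also by (F1), the levels in a simplex differ by at most $K$, and $L_{1^\infty}$ meets no other fiber.

In particular, $T_W$ is locally finite. Its chain groups are free over $R[t]$ on the finitely many simplices with lowest level $0$.

For a vertex $v=(i,w)$, write $[v]=[1^iw]$. These cylinders partition $\Sigma\setminus\{1^\infty\}$. Let $\pi(x)=v$ for $x\in[v]$. A finitely supported cochain on $T_W$ pulls back under $\pi$ to a locally constant cochain, with value $0$ at $(1^\infty,\dots,1^\infty)$. This gives a map
$$\pi^*:H^1_c(T_W;R)\to\check H^1(\mathfrak L;R).$$
By (1), every $d$-simplex of $T_W$ lifts to $X_d$.

**Lemma 1.** *For every abelian group $R$, the map $\pi^*$ is injective. It is bijective under the following cone condition:*

**(C)** *For any equal or adjacent vertices $u,v$ of $T_W$, there is $\omega\in\Sigma$ such that $(\omega,x,y)\in X_2$ whenever $x,y\in[u]\cup[v]$ and $(x,y)\in X_1$.*

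*Proof.* Suppose $\pi^*c=\delta\phi$. By (F2), $\phi$ is constant on each $[v]$. After subtracting a constant, we may assume that it vanishes near $1^\infty$. Then $\phi=\pi^*\phi_0$ with $\phi_0$ finitely supported, and $c=\delta\phi_0$. This proves injectivity.

Now assume (C), and let $c$ be a locally constant $1$-cocycle. For $u,v,\omega$ as in (C),
$$c(x,y)=c(\omega,y)-c(\omega,x)\quad\text{on }X_1\cap([u]\cup[v])^2.$$
Thus every cocycle is a coboundary over $[u]\cup[v]$.

Since $c(1^\infty,1^\infty)=0$, the cocycle $c$ vanishes on $X_1\cap[1^j]^2$ for some $j$. Choose a primitive of $c$ on each of the finitely many $[v]$ of level less than $j$, and take the primitive $0$ on $[1^j]$. After subtracting the resulting coboundary, $c$ vanishes over $[1^j]$ and over every $[v]$.

For adjacent $u,v$, write $c=\delta\psi$ over $[u]\cup[v]$. By (F2), $\psi$ is constant on $[u]$ and on $[v]$. So $c$ is constant on $X_1\cap([u]\times[v])$.

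Hence $c=\pi^*c_0$ for a cochain $c_0$ on $T_W$. It is a cocycle because triangles lift. It is finitely supported because it vanishes on edges with both levels at least $j$. ∎

Let $\tilde T_W$ be the complex on $\mathbb Z\times W$ formed by all positive and negative shifts of the simplices of $T_W$. Then $T_W$ is its full subcomplex on the nonnegative levels. As in the theory of infinite cyclic coverings [M1], we work over $\Lambda=R[t,t^{-1}]$.

**Lemma 2.** *Let $R$ be a field.*

1. *The $\Lambda$-module $H^1_c(\tilde T_W;R)$ is finitely generated of rank $\beta_W$.*
2. *The cocycles supported on levels at most $k$ span a subspace of $H^1_c(T_W;R)$ of dimension at least $\beta_Wk-O(1)$.*
3. *If $\beta_W=0$, then $\dim H^1_c(T_W;R)<\infty$.*

*Proof.* (1) The finitely supported cochain groups of $\tilde T_W$ are free over $\Lambda$ on the simplices with lowest level $0$. The coboundary matrices are the transposes of the boundary matrices of $T_W$, with $t$ replaced by $t^{-1}$. They therefore have the same ranks over $R(t)$.

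(2) Choose $\beta_W$ finitely supported cocycles on $\tilde T_W$ with $\Lambda$-independent classes. Let $V_k$ be the $R$-span of those of their shifts that are supported on levels $0,\dots,k$. Then $\dim V_k\ge\beta_Wk-O(1)$, and $V_k$ injects into $H^1_c(\tilde T_W;R)$.

Suppose $c\in V_k$ equals $\delta\phi$ on $T_W$, with $\phi$ finitely supported. If $\phi$ vanishes on levels $0,\dots,K-1$, its extension by zero satisfies $c=\delta\phi$ on $\tilde T_W$, so $c=0$. Hence the kernel of $V_k\to H^1_c(T_W;R)$ has dimension at most $K|W|$.

(3) Consider a finitely supported cocycle on $T_W$ that vanishes on the finitely many edges having a vertex of level less than $K$. It extends by zero to a cocycle on $\tilde T_W$. So the restriction map $H^1_c(\tilde T_W;R)\to H^1_c(T_W;R)$ has finite-dimensional cokernel. Its source is a finitely generated torsion $\Lambda$-module, hence finite-dimensional. ∎

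### Proof of Theorem A

**Part 1.** Lemmas 1 and 2 give $\dim\check H^1(\mathfrak L;R)=\infty$ when $\beta_W>0$.

Let $\ell$ be the largest length of a word in $W$. A cocycle supported on levels at most $k-\ell$ pulls back to a cocycle that depends only on the first $k$ letters. So the image of $H^1(N_k;R)$ in $\check H^1(\mathfrak L;R)$ has dimension at least $\beta_Wk-O(1)$.

For a postcritically bounded polynomial system with $\beta_W>0$, Theorem D gives $\dim\check H^1(J(G);R)=\infty$. By Alexander duality, the Fatou set has infinitely many components.

**Part 2.** By (b), we may take $K=1$. Let $q$ be the number of components of the full subcomplex of $N_1$ on $\{2,\dots,m\}$. Put
$$S=\{s\ne1:L_1\cap L_s\ne\emptyset\}.$$
By (a), each of the $q$ components meets $S$. By (c), one of them meets it twice. Hence $|S|\ge q+1$.

For $s\in S$, condition (b) shows that $(0,s)$ has a neighbor of level $1$. Let $c_s$ be the cochain on $\tilde T$ that equals $1$ on each oriented edge from $(0,s)$ to level $1$ and is supported on these edges.

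By (d) and $K=1$, a triangle containing such an edge has its third vertex at level $1$. So $c_s$ is a cocycle. The shifts of the $c_s$ have disjoint nonempty supports, so the $c_s$ generate a free $\Lambda$-module of rank $|S|$.

If $\delta\phi$ lies in this module, then $\phi$ is constant on each of the $q$ components within each level. The finitely supported $\phi$ with this property form a module of rank $q$. By Lemma 2(1), $\beta\ge|S|-q\ge1$.

**Part 3.** Let $Y$ be the discrete set of simplices of $\tilde T$ that have a vertex of nonnegative level. Let $Y^+$ be its one-point compactification. The shift extends to a continuous injection of $Y^+$. For a vertex $v$ of $T$, let $Y_v\subset Y$ be the finite set of simplices containing $v$.

Take a Cantor set $F$ and homeomorphisms $\gamma_s:F\to Y_{(0,s)}\times F$ for $s\ne1$. On $L'=Y^+\times F$ define
$$h_1'(y,\xi)=(ty,\xi),\qquad h_s'(y,\xi)=\gamma_s(\xi).$$
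The images cover $L'$, so this is a forward system. By induction, every piece $L'_w$ projects onto $F$. Therefore
$$L'_{1^is}=L'_{1^isx}=Y_{(i,s)}\times F\qquad(s\ne1,\ x\in\Sigma).$$

It follows that the periodic nerve of the new system is $T$. Every edge of $N_1$ comes from an edge of $T$, by (1) and the fact that $L_{1^\infty}$ meets no other fiber. So the new first nerve contains these edges and is connected. Also $L'_{1^{K+1}}\cap L'_s=\emptyset$ for $s\neq1$, because levels in a simplex differ by at most $K$.

The new system is therefore admissible, and (C) holds with any $\omega\in[u]$. Lemma 1 and Lemma 2(3) finish the proof. ∎

## 4. A polynomial with a prescribed lemniscate

Fix $\Gamma$ and $K$ as in Theorem B. Put $f(z)=z^2$, and write $f^a$ for its $a$-th iterate. Fix $r$ with
$$2^{-2^{K+1}}<r<2^{-2^K},$$
and let $A=\{r<|z|<1/2\}$.

The first lemma uses the classical Faber polynomials, with a weight.

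**Lemma 3.** *Let $q_1,\dots,q_M\in A$ have distinct arguments, and let $v_1,\dots,v_M\in\mathbb C\setminus\{0\}$. There are polynomials $\Phi$ of arbitrarily large degree such that:*

- *$\Phi(q_i)=v_i$ for all $i$;*
- *$|\Phi|<1/10$ on $\{|z|\le r\}$ and at every finite critical point of $\Phi$;*
- *$|\Phi|>10$ on $\{|z|\ge1/2\}$.*

*Proof.* Choose a real trigonometric polynomial $\rho$ with values in $(r,1/2)$ and $\rho(\arg q_i)=|q_i|$. To find one, approximate a continuous interpolant and correct the small errors by interpolation. The analytic Jordan curve $\rho(\theta)e^{i\theta}$ lies in $A$ and passes through all the $q_i$.

Let $\varphi$ map its exterior conformally onto $\{|w|>1\}$, fixing $\infty$. The inverse of $\varphi$ extends univalently across the unit circle. Choose $\kappa_0<\kappa<1$ so close to $1$ that the extension is defined on a neighborhood of $\{|w|\ge\kappa_0\}$ and omits $\{|z|\le r\}$. Let $U=\{z\in\mathbb C:|\varphi(z)|\ge\kappa\}$.

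Choose a polynomial $\psi$ in $1/z$ with $e^{\psi(q_i)}=v_i$. On $U$, the functions $|\varphi(z)/z|$, $|\varphi'|$ and $|e^\psi|$ are bounded above and away from zero, and $\varphi\psi'$ is bounded.

Let $F_\nu$ be the polynomial part at infinity of $\varphi(z)^\nu e^{\psi(z)}$. It has degree $\nu$. For $z\in U$, Cauchy's formula gives
$$F_\nu(z)-\varphi(z)^\nu e^{\psi(z)}=\frac1{2\pi i}\int_{|\varphi|=\kappa_0}\frac{\varphi(\zeta)^\nu e^{\psi(\zeta)}}{\zeta-z}\,d\zeta .$$
The right side and its derivative are $O(\kappa_0^\nu)$, uniformly on $U$. By the maximum principle, $F_\nu=O(\kappa^\nu)$ off $U$.

Since $|\varphi(q_i)|=1$, Dirichlet's approximation theorem gives a sequence $\nu\to\infty$ along which $\varphi(q_i)^\nu\to1$ for all $i$. Along this sequence, $F_\nu(q_i)\to v_i$. Adding a Lagrange polynomial of degree less than $M$, with coefficients tending to zero, gives $\Phi_\nu$ with $\Phi_\nu(q_i)=v_i$.

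Then $\Phi_\nu\to0$ uniformly off $U$. Uniformly on $U$,
$$\Phi_\nu=\varphi^\nu e^\psi+o(1)|\varphi|^M,\qquad
\Phi_\nu'=\varphi^{\nu-1}e^\psi(\nu\varphi'+\varphi\psi')+o(1)|\varphi|^M .$$
At a critical point in $U$, the second formula gives $|\varphi|^{\nu-1-M}=o(1)$. Hence $|\varphi|<1$ there, and the first formula gives $\Phi_\nu=o(1)$ there. So all finite critical values tend to zero.

Finally, $\inf_{|z|\ge1/2}|\varphi|>1$, so $|\Phi_\nu|\to\infty$ uniformly on $\{|z|\ge1/2\}$. ∎

### Marked points

For each *ordered* pair $(a,b)$ of adjacent vertices of $\Gamma$, choose $z_{ab}$ of modulus slightly less than $1/2$, so that
$$z_{ab},f(z_{ab}),\dots,f^K(z_{ab})\in A.$$
Choose $p$ with $|p|^2$ slightly greater than $r$, so that $p,p^2\in A$ and $|p|^4<r$. Choose the arguments of $p$ and of the $z_{ab}$ so that, together with $2\pi$, they are linearly independent over $\mathbb Q$.

We mark two kinds of points:

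- the *positive* points $p$ and $f^b(z_{ab})$;
- the *negative* points $p^2$, $z_{ab}$ and $f^a(z_{ab})$.

The marked points have distinct arguments, and the forward $f$-orbits of $p$ and of the $z_{ab}$ are pairwise disjoint. Consequently:

**(M)** If $0<a<b$ and $z,f^a(z),f^b(z)$ are all marked, then $\{a,b\}$ is an edge of $\Gamma$.

**Lemma 4.** *There is a polynomial $P$ with the following properties.*

- **(P1)** *$|P|<1$ on $\{|z|\le r\}$, and $|P|>2$ on $\{|z|\ge1/2\}$.*
- **(P2)** *Every finite critical value of $P$ equals $1$ or has modulus less than $1$.*
- **(P3)** *$P=-1$ at the negative points, and $P(z)=1+O(|z-q|^3)$ near each positive point $q$.*
- **(P4)** *If $1\le a<b\le K$ and $\{a,b\}$ is not an edge, then no $z$ satisfies $|P(z)|=|P(f^a(z))|=|P(f^b(z))|=1$.*
- **(P5)** *For each $z_{ab}$, the number $(P\circ f^a)'(z_{ab})/P'(z_{ab})$ is not real.*

By (P2) and (P3), $P'$ does not vanish at negative points, so (P5) makes sense.

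*Proof.* Let $Q(w)=1-(1-w)^3$. Apply Lemma 3 to the marked points $q_1,\dots,q_M$, with value $1$ at positive points and $1-2^{1/3}$ at negative points. Take $\deg\Phi>M+2$.

Let $\Pi(z)=\prod_i(z-q_i)$. For a polynomial $\tau$ of degree at most $2$, put
$$\Phi_\tau=\Phi+\Pi\tau,\qquad P=Q\circ\Phi_\tau .$$
For small $\tau\in\mathbb C^3$, the polynomial $\Phi_\tau$ still has the properties in Lemma 3. Indeed, its degree is unchanged, its critical values vary continuously, and $\Pi\tau/\Phi$ is uniformly small on $\{|z|\ge1/2\}$.

We have $|Q(w)|<1$ for $|w|<1/10$ and $|Q(w)|>2$ for $|w|>10$. The only finite critical value of $Q$ is $1$. So (P1)–(P3) hold for all small $\tau$. We show that (P4) and (P5) hold for almost every small $\tau$.

For (P4), fix a non-edge $\{a,b\}$. The set $C=\{|Q|=1\}$ is a countable union of smooth arcs and points. By (P1), only $z\in A$ matter, and for these the points $z,f^a(z),f^b(z)$ are distinct.

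Let $A'\subset A$ be the open set where none of the three points is marked. For $z\in A'$, any prescribed values of $\Phi_\tau$ at the three points determine a unique $\tau$, which depends smoothly on $z$ and the values. So the $\tau$ for which (P4) fails at a point of $A'$ lie in a smooth image of $A'\times C^3$. This set has real dimension five, so its image in $\mathbb C^3$ is null.

The set $A\setminus A'$ is finite. For each $z$ in it, (M) shows that one of the three points, say $z'$, is unmarked. Since $\Pi(z')\ne0$, the condition $\Phi_\tau(z')\in C$ holds only for a null set of $\tau$. This proves (P4) for almost every small $\tau$.

For (P5), put $q=z_{ab}$ and $q'=f^a(q)$. The ratio in question equals
$$(f^a)'(q)\,\frac{\Phi'(q')+\Pi'(q')\tau(q')}{\Phi'(q)+\Pi'(q)\tau(q)} .$$
The values $\tau(q)$ and $\tau(q')$ vary independently, and $\Pi'(q')\neq0$. So this ratio is real only for a null set of $\tau$. ∎

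## 5. Proof of Theorem B

Take $P$ from Lemma 4, and put
$$h_1=f,\qquad h_2=g,\qquad g(z)=p\,P(z)^\lambda,$$
where $\lambda$ is a sufficiently large even integer. Implied constants below do not depend on $\lambda$. Let $G=\langle f,g\rangle$ and $L=J=J(G)$. We identify the vertex $(i,2)$ of $T$ with the integer $i$.

**Step 1: the system is postcritically bounded.** Let $\Delta=\{|z|<r\}$. For large $\lambda$, (P1) gives $g(\Delta)\subset\Delta$ and $|g|>1$ on $\{|z|\ge1/2\}$. By (P2), the finite critical values of $g$ lie in $\Delta\cup\{p\}$.

By (P3), $g(p)=g(p^2)=p$. Also $f(p)=p^2$ and $f(p^2)\in\Delta$. So the bounded set $\Delta\cup\{p,p^2\}$ is forward invariant under both generators and contains their finite critical values. It therefore contains the finite critical values of every element of $G$.

Both $\Delta$ and $\{|z|>1\}\cup\{\infty\}$ are forward invariant under $G$. Montel's theorem and the inclusion $J(f)\subset J$ give
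$$\{|z|=1\}\subset J\subset\{r\le|z|\le1\}. \tag{2}$$

**Step 2: the $2$-skeleton of $T$ is contained in $T_\Gamma$.** Put $B=L_2=g^{-1}(J)$, so that $L_{1^i2}=f^{-i}(B)$. By (2),
$$B\subset\{r\le|p|\,|P|^\lambda\le1\}.$$
For large $\lambda$, this set lies in any given neighborhood of the compact set $\{|P|=1\}\subset A$.

In particular, $B\subset A$. Then $f^{K+1}(B)\subset\Delta$, so $L_2\cap L_{1^{K+1}}=\emptyset$. By (P4) and compactness, for large $\lambda$ we also have
$$B\cap f^{-a}(B)\cap f^{-b}(B)=\emptyset$$
for every non-edge $\{a,b\}$.

**Step 3: a whole basin lies in one fiber.** The point $p$ is a superattracting fixed point of $g$. Let $\Omega$ be its basin. We claim that
$$\Omega\subset L_{2^\infty}. \tag{3}$$
The argument that such a point is interior to the Julia set goes back to Hinkkanen and Martin [HM].

The polynomial $h=g\circ f$ fixes $p$, and $|h'(p)|=2\lambda|p|^2|P'(p^2)|>1$ for large $\lambda$. Thus $p\in J(h)\subset J$. The finite critical orbits of $h$ are bounded, so $J(h)$ is a connected set with more than one point [M2, §9].

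Let $\zeta$ be a Böttcher coordinate for $g$ at $p$, in which $g$ is $\zeta\mapsto\zeta^D$ with $D\ge2$. Every sufficiently small circle $\{|\zeta|=\epsilon\}$ meets $J(h)$.

Any nonempty open set $V$ near $p$ contains an arc of such a circle. Some iterate of $g$ maps this arc onto a full smaller circle. Hence $V$ meets $g^{-k}(J)\subset J$ for some $k$. Since $J$ is closed, it contains a neighborhood of $p$.

Backward invariance now gives $\Omega\subset J$. Since $g(\Omega)\subset\Omega$, we get $\Omega\subset\bigcap_kg^{-k}(J)=L_{2^\infty}$.

**Step 4: the basin contains large discs.** For a positive point $q$, let $D_q$ be the open disc with center $q$ and radius $\lambda^{-2/3}$. By (P3), on $D_q$ we have $P=1+O(\lambda^{-2})$, and therefore $g=p+O(\lambda^{-1})$.

For large $\lambda$, the map $g$ thus sends each $D_q$ into the disc concentric with $D_p$ of half its radius. Schwarz's lemma gives $D_p\subset\Omega$. Hence
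$$D_q\subset\Omega\quad\text{for every positive point }q. \tag{4}$$

**Step 5: a crossing square.** Fix an ordered pair $(a,b)$ of adjacent vertices of $\Gamma$. Near $z_{ab}$, define
$$\xi_1=\log(-P),\qquad\xi_2=\log(-P\circ f^a),$$
using the branches that vanish at $z_{ab}$. Since $\lambda$ is even,
$$g=pe^{\lambda\xi_1},\qquad g\circ f^a=pe^{\lambda\xi_2}.$$
By (P5), the pair $(\operatorname{Re}\xi_1,\operatorname{Re}\xi_2)$ is a real coordinate system near $z_{ab}$. It does not depend on $\lambda$. In this chart, let $E$ be the closed square
$$|\operatorname{Re}\xi_1|\le\lambda^{-3/4},\qquad|\operatorname{Re}\xi_2|\le\lambda^{-3/4}.$$
Put $\omega=1^b2^\infty$. We claim that for large $\lambda$:

- (i) $E\subset L_\omega$;
- (ii) $g(E)\supset J$ and $g(f^a(E))\supset J$;
- (iii) $E\cap L_{2x}\cap L_{1^a2y}\ne\emptyset$ for all $x,y\in\Sigma$.

*Proof of (i).* The set $f^b(E)$ contains the positive point $f^b(z_{ab})$ and has diameter $O(\lambda^{-3/4})=o(\lambda^{-2/3})$. By (3) and (4), $f^b(E)\subset L_{2^\infty}$.

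*Proof of (ii).* The square $E$ contains a disc about $z_{ab}$ of radius comparable to $\lambda^{-3/4}$, and $\xi_j'(z_{ab})\neq0$. So $\lambda\xi_j(E)$ contains a disc about $0$ of radius comparable to $\lambda^{1/4}$. For large $\lambda$, the image of this disc under $w\mapsto pe^w$ contains $\{r\le|z|\le1\}$. Now use (2).

*Proof of (iii).* Let $w,w'$ be finite words. Write $L_w=H^{-1}(J)$ and $L_{w'}=\tilde H^{-1}(J)$ with $H,\tilde H\in G$.

On the two sides $\operatorname{Re}\xi_1=\mp\lambda^{-3/4}$ of $E$, we have $|g|=|p|e^{\mp\lambda^{1/4}}$. For large $\lambda$, independently of $w$, these values are less than $r$ and greater than $1$, respectively. By the forward invariance in Step 1, $|H\circ g|-1$ is negative on the first side and positive on the second. In the same way, $|\tilde H\circ g\circ f^a|-1$ has opposite signs on the other two sides.

By the Poincaré–Miranda theorem, these two functions have a common zero in $E$. The unit circle lies in $J$, so this point lies in $L_{2w}\cap L_{1^a2w'}$. Take $w=x|k$ and $w'=y|k$, and let $k\to\infty$. Compactness gives (iii).

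**Step 6: conclusion.** There are finitely many pairs $(a,b)$, so one value of $\lambda$ works for all of them.

By (i) and (iii), $\{0,a,b\}$ is a triangle of $T$ for every edge $\{a,b\}$ of $\Gamma$. Since $\Gamma$ has no isolated vertex, $\{0,a\}$ is an edge of $T$ for every $1\le a\le K$. In particular $L_1\cap L_2\ne\emptyset$. With Step 2, this shows that $\mathfrak L$ is admissible and that $T$ has $2$-skeleton $T_\Gamma$.

We verify (C) for the edge $\{0,a\}$. Choose $b$ adjacent to $a$ in $\Gamma$, and take $E$ and $\omega$ from Step 5. Consider two intersecting fibers with addresses in $[2]\cup[1^a2]$.

- If the addresses are $2x$ and $2y$, the intersection is $g^{-1}(L_x\cap L_y)$. It meets $E$ by (ii).
- If they are $1^a2x$ and $1^a2y$, the intersection is $(g\circ f^a)^{-1}(L_x\cap L_y)$. It meets $E$ by (ii).
- If there is one address of each kind, the intersection meets $E$ by (iii).

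In each case the intersection meets $L_\omega$, by (i).

By (F1), the address $1^i\omega$ then works for the edge $\{i,i+a\}$. Every vertex lies on an edge, so (C) also holds for equal vertices. Lemma 1 gives
$$\check H^1(\mathfrak L;R)\cong H^1_c(T;R)=H^1_c(T_\Gamma;R).$$
The last assertion of Theorem B follows from Lemma 2. ∎

## 6. Proof of Theorem C

For a finitely supported $1$-cochain $c$ on $T_\Gamma$, write $c_a(i)=c(i,i+a)$. There is a unique finitely supported $\phi$ such that $\delta\phi$ agrees with $c$ on all edges $(i,i+1)$, namely $\phi(i)=-\sum_{j\ge i}c_1(j)$.

Hence $H^1_c(T_\Gamma;R)$ is the group of tuples of finitely supported sequences $c_1,\dots,c_K:\mathbb Z_{\ge0}\to R$ such that $c_1=0$ and
$$c_b(i)=c_a(i)+c_{b-a}(i+a)\qquad(i\ge0) \tag{5}$$
for every edge $\{a,b\}$ of $\Gamma$ with $a<b$. In particular, an edge $\{a,a+1\}$ says exactly that $c_{a+1}=c_a$.

### Two generators

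For $n=0$, take $K=2$ and the single edge $\{1,2\}$. The only solution is zero.

For $n=\infty$, take $K=4$ and the edges $\{1,2\}$ and $\{3,4\}$. Then $c_1=c_2=0$, and $c_3=c_4$ is an arbitrary finitely supported sequence.

For $1\le n<\infty$, take $K=2n+4$. Let $\Gamma$ consist of the three paths
$$(1,2,\dots,n+2),\qquad(n+3,\,n+4),\qquad(n+5,\dots,2n+4),$$
together with the edges $\{3,n+5\}$ and $\{n,2n+4\}$. This graph has no isolated vertex. The three paths impose
$$c_1=\dots=c_{n+2}=0,\qquad c_{n+3}=c_{n+4}=:\gamma,\qquad c_{n+5}=\dots=c_{2n+4}=:\gamma'.$$
By (5), the two remaining edges impose
$$\gamma'(i)=c_3(i)+c_{n+2}(i+3)=0,\qquad\gamma'(i)=c_n(i)+c_{n+4}(i+n)=\gamma(i+n).$$
So the solutions correspond to the sequences $\gamma$ supported in $\{0,\dots,n-1\}$. They form the group $R^{\oplus n}$.

Theorem B now gives the required system for $m=2$. Its Julia set is connected because $N_1$ is connected.

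### More generators

Keep $f$ and $g$. For $m\ge2$, let $G'\subset G$ be generated by the $m$ polynomials
$$f^{m-1},\quad g,\quad g\circ f,\quad\dots,\quad g\circ f^{m-2}.$$
As a subsemigroup of $G$, it is postcritically bounded. Its generators correspond to the words
$$1^{m-1},\quad2,\quad12,\quad\dots,\quad1^{m-2}2.$$

Every finite word in $\{1,2\}$ is a concatenation of these words followed by some $1^j$ with $0\le j\le m-2$. So every element of $G$ has the form $f^j\circ h$, with such a $j$ and with $h\in G'\cup\{\mathrm{id}\}$. It follows that $J(G')=J(G)$.

Every infinite word in $\{1,2\}$ is uniquely a concatenation of these words. Concatenation is therefore a homeomorphism $\{1,\dots,m\}^{\mathbb N}\to\{1,2\}^{\mathbb N}$ that preserves fibers. By Section 2, the two systems have isomorphic cochain complexes, and hence the same interaction cohomology.

Finally, $3$ divides $\deg g$, so $f^{m-1}$ is not a composition of the other generators. Suppose $g\circ f^j$, with $j\le m-2$, is written as a composition of generators. Comparing the powers of $3$ in the degrees shows that there is exactly one factor $g\circ f^{j'}$, together with some number $k\ge0$ of factors $f^{m-1}$. Comparing degrees then gives $j=j'+k(m-1)$, so $k=0$ and $j'=j$. Thus no generator is a composition of the others. ∎

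### Dependence on the coefficient field

**Corollary.** *There is a postcritically bounded polynomial system with two generators for which $\dim\check H^1(\mathfrak L;R)$ is $11$ over fields of characteristic different from $2$, and infinite over fields of characteristic $2$.*

*Proof.* Take $K=17$. Let $\Gamma$ consist of the paths
$$(1,2,3,4,7,8,9,12,13,15,16),\qquad(5,6),\qquad(11,14,17),$$
and the edges $\{4,10\}$, $\{7,17\}$ and $\{11,16\}$.

We have $c_1=c_2=c_3=0$, and every step in these paths has length at most $3$. So (5) says that $c_a$ is constant along each path. In particular it vanishes along the first path.

Put $\gamma=c_5=c_6$. The three remaining edges give
$$c_{10}(i)=\gamma(i+4),\qquad c_{17}(i)=\gamma(i+11),\qquad0=c_{11}(i)+c_5(i+11)=2\gamma(i+11).$$
By Theorem B, $\check H^1(\mathfrak L;R)$ is the group of finitely supported sequences $\gamma$ with $2\gamma(i)=0$ for all $i\ge11$. ∎
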